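\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[sf,bf,compact]{titlesec}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{Elementary Proofs of Optimal Rates for\\ Structured Covariance Operators}
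\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Al-Ghattas, Chen, Sanz-Alonso and Waniorek on tapering estimation of banded covariance operators. The assumptions, the estimator and the rate are unchanged. We write the taper as a convolution of two boxes, so that the Cauchy--Schwarz inequality reduces the error to finitely many local errors. We then test each local error against two independent Gaussian vectors, which compares its moments with those of a scalar chi-square variable. No change of measure, net, chaining argument or operator concentration theorem is needed. As a complement, we derive the minimax lower bounds for the banded and the $L^q$-sparse classes from a single second moment lemma, under a weaker condition on the sparsity level.
\end{abstract}

\section{Introduction}\label{sec:intro}

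When the correlations of a random field decay with distance, its sample covariance can be improved by damping the kernel away from the diagonal. Al-Ghattas, Chen, Sanz-Alonso and Waniorek \cite{ACSW} quantified the gain for Gaussian processes on $[0,1]^d$. The sample covariance needs a number of observations proportional to the effective dimension of the covariance operator, whereas the number needed by a tapering estimator grows only logarithmically. This is their main upper bound \cite[Theorem 2.5]{ACSW}. They accompany it with minimax lower bounds for banded and for sparse operators \cite[Theorems 2.8 and 3.6]{ACSW}.

Their proof of the upper bound has two demanding parts. The first passes from global to local errors. It expands the taper into $2^d$ signed mixtures of boxes and changes measure to configurations of well-separated centers, whose marginal density is bounded below in a separate, lengthy argument \cite[Lemma A.5]{ACSW}. The second part bounds the local errors by citing the concentration theorem of Koltchinskii and Lounici \cite{KL}. We replace each part with a short direct computation. The only concentration estimate that remains is the moment generating function of the square of a standard normal variable.

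\subsection{Related work}

\subsubsection{Covariance matrix estimation: Banded and sparse classes}
Bickel and Levina \cite{BL} studied banded covariance matrices, and Cai, Zhang and Zhou \cite{CZZ} found the minimax rate. The idea of writing a tapered matrix through sliding blocks and bounding it by the worst block comes from \cite{CZZ}. It underlies both \cite{ACSW} and the present proof. More recently, Sun, Chen and Qiu \cite{SCQ} analyzed localization on $d$-dimensional lattices through a block partition, and Huang, Ing and Tsay \cite{HIT} obtained adaptive bandwidth choices. These matrix bounds depend on the number of coordinates, so they do not directly apply to operators, where each block is infinite-dimensional. For sparse matrices, the minimax lower bound is due to Cai and Zhou \cite{CZ}.

\subsubsection{Covariance operator estimation: Dimension-free bounds}
The bound of \cite{KL} was first proved by generic chaining. Van Handel \cite{vH} obtained its expectation form by Gaussian comparison, after which a further concentration inequality is needed to handle a maximum over blocks. Zhivotovskiy \cite{Zh} gave a proof through the variational formula for entropy, building on work of Catoni and coauthors. Bahmani \cite{Ba} recovered such a bound by a variational argument that aggregates moments of one-dimensional marginals. Our local estimate is closest to \cite{Zh,Ba}, which also replace a supremum over directions by an average. Here no variational step is needed, because one fixed Gaussian average already dominates the operator norm.

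\subsection{Main contributions and outline}
\begin{itemize}
\item Section \ref{sec:banded} treats banded operators. The main result, Theorem \ref{thm:upper}, is \cite[Theorem 2.5]{ACSW} with explicit constants. Its whole proof is Appendix \ref{app:upper}. Theorem \ref{thm:lower} is the matching lower bound \cite[Theorem 2.8]{ACSW}.
\item Section \ref{sec:sparse} shows that the lemma behind Theorem \ref{thm:lower} also gives the sparse lower bound \cite[Theorem 3.6]{ACSW}. The original proof cites the mixture estimate \cite[Lemma 6]{CZ}, which we do not use.
\item Section \ref{sec:conclusions} concludes.
\end{itemize}

\subsection{Notation}
Throughout, $D=[0,1]^d$, and $u_1,\dots,u_N$ are independent copies of a real, centered, square-integrable Gaussian process $u$ on $D$. Its covariance function $k(x,y)=\E[u(x)u(y)]$ is the kernel of a trace-class operator $\CC\neq0$ on $L^2(D)$. The effective dimension is $r(\CC):=\Tr(\CC)/\|\CC\|\ge1$, where $\|\cdot\|$ is the operator norm. For vectors and functions, $\|\cdot\|$ is the Euclidean or $L^2$ norm. The sample covariance $\hC$ has kernel $\hat k(x,y):=N^{-1}\sum_n u_n(x)u_n(y)$. The letters $Z,Z_1,Z_2,\dots$ denote independent standard normal variables. The symbols $\lesssim$ and $\gtrsim$ hide positive constants whose dependence is given in each theorem.

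\section{Estimating banded covariance operators}\label{sec:banded}

\subsection{Upper bound}
The setting is that of \cite[Assumption 2.1]{ACSW}, with names given to the two implicit constants.

\begin{assumption}\label{as:band}
There are constants $K_1,K_2$ and a positive nonincreasing sequence $\{\nu_m\}_{m\ge1}$ with $\nu_1=1$ such that
\begin{enumerate}[label=(\roman*)]
\item $\sup_{x\in D}k(x,x)\le K_1\Tr(\CC)$;
\item $\displaystyle\sup_{x\in D}\int_{\{y\in D:\,\|x-y\|>m\,r(\CC)^{-1/d}\}}|k(x,y)|\,dy\le K_2\|\CC\|\nu_m$ for all $m\in\N$.
\end{enumerate}
\end{assumption}

For $\kappa>0$, consider the taper
\[
f_\kappa(x,y):=\prod_{i=1}^d\min\Big\{\frac{(2\kappa-|x_i-y_i|)_+}{\kappa},1\Big\}.
\]
If an operator $A$ has kernel $a$, let $f_\kappa\circ A$ be the operator with kernel $f_\kappa a$. The tapering estimator is $\hC_\kappa:=f_\kappa\circ\hC$.

\begin{definition}[{\cite[Definition 2.4]{ACSW}}]
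The truncation order and the rate are
\[
m_*:=\min\Big\{m\in\N:\nu_m\le\sqrt{m^d/N}\Big\},\qquad
\eps_*:=\max_{m\in\N}\Big\{\nu_m\wedge\sqrt{m^d/N}\Big\}.
\]
\end{definition}

\begin{theorem}\label{thm:upper}
Let Assumption \ref{as:band} hold. For $m\in\N$, put $\kappa:=m\,r(\CC)^{-1/d}$ and $H:=K_1(4m)^d+\log\big(2^{d+1}r(\CC)\big)$. Then
\begin{equation}\label{eq:explicit}
\frac{\E\|\hC_\kappa-\CC\|}{\|\CC\|}\le K_2\nu_m+18\cdot3^{d/2}\bigg(\sqrt{\frac HN}\vee\frac HN\bigg).
\end{equation}
In particular, for $m=m_*$ and with a constant depending only on $d,K_1,K_2$,
\begin{equation}\label{eq:main}
\frac{\E\|\hC_\kappa-\CC\|}{\|\CC\|}\lesssim\eps_*+\bigg(\sqrt{\frac{\log r(\CC)}N}\vee\frac{\log r(\CC)}N\bigg).
\end{equation}
\end{theorem}

The proof, given in Appendix \ref{app:upper}, rests on two observations. The first is that $\kappa^df_\kappa(x,y)$ is the volume shared by a cube of side $\kappa$ centered at $x$ and a cube of side $3\kappa$ centered at $y$. With unequal cubes no signed expansion is needed. The Cauchy--Schwarz inequality absorbs the overlaps between cubes, so they need not be separated either (Lemma \ref{lem:local}).

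The second is that a sample covariance error $\Delta=\hS-\Sigma$ can be bounded by computing one expectation in two orders. Let $g,h$ be independent standard Gaussian vectors. Averaging $\langle g,\Delta h\rangle^{2j}$ over $g,h$ gives at least $(j!)^2\|\Delta\|^{2j}$, while averaging it over the data is a scalar problem. The outcome, when $\|\Sigma\|\le1$, is
\[
\E\big(\|\Delta\|/4\big)^{2j}\le e^{\Tr(\Sigma)}\,\E\Big(\frac1N\sum_{n=1}^N(Z_n^2-1)\Big)^{2j}
\]
for every $j$ (see Lemma \ref{lem:cosh}). A maximum over cubes then costs only the logarithm of their number.

\begin{remark}
The individual ingredients are classical. Writing a trapezoid as a convolution of two indicators is familiar from the de la Vall\'ee Poussin kernel. The Cauchy--Schwarz step is a local form of the standard factorization bound for Schur multipliers \cite[Chapter 5]{Pi}. Expressing a Euclidean norm as a Gaussian moment is a basic device in the theory of summing operators \cite{DJT}. Lemma \ref{lem:cosh} is a form of the inequality of \cite{KL}, and only its derivation is offered as a simplification.
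\end{remark}

\subsection{Lower bound}
Let $\F(r,\{\nu_m\})$ be the class of covariance operators with $r(\CC)\le r$ that satisfy Assumption \ref{as:band}. In \cite{ACSW} the constants of this class are left implicit, and membership is checked up to constant factors. Here any $K_1\ge2d^{d/2}$ and $K_2\ge1$ will do.

\begin{theorem}\label{thm:lower}
If $N>\log r>0$, then, with a constant depending only on $d$,
\[
\inf_{\hC}\sup_{\CC\in\F(r,\{\nu_m\})}\frac{\E\|\hC-\CC\|}{\|\CC\|}\gtrsim\min\bigg\{\eps_*+\sqrt{\frac{\log r}N},\sqrt{\frac rN}\bigg\}.
\]
\end{theorem}

In all lower bounds, $\hC$ and $\hS$ denote arbitrary, possibly randomized, estimators. As in \cite[Proposition 2.9]{ACSW}, we lift matrices to piecewise constant kernels.

\begin{proposition}[Reduction to matrices]\label{prop:lift}
Let $I_1,\dots,I_p\subseteq D$ be disjoint sets of volume $v>0$. For a $p\times p$ covariance matrix $\Sigma$, let $\CC_\Sigma$ have kernel $\Sigma_{ij}/v$ on $I_i\times I_j$ and zero elsewhere. Then $\CC_\Sigma$ is a covariance operator with the same norm and trace as $\Sigma$. Every estimator $\hC$ yields an estimator $\hS$, based on $N$ samples from $\mathcal N(0,\Sigma)$, with $\E\|\hS-\Sigma\|\le\E\|\hC-\CC_\Sigma\|$ for all $\Sigma$.
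\end{proposition}

\begin{proof}
The map $Ue_i:=v^{-1/2}\one_{I_i}$ is an isometry from $\R^p$ into $L^2(D)$, and $\CC_\Sigma=U\Sigma U^*$. Given samples $X_n$, compute $\hC$ from $u_n:=UX_n$ and set $\hS:=U^*\hC U$.
\end{proof}

The next lemma is proved in Appendix \ref{app:lower}. Its first family comes from \cite{CZZ}. Its second is handled by a variant of the construction in \cite{CZ}.

\begin{lemma}\label{lem:matrix}
For a family $\mathcal G$ of $p\times p$ covariance matrices, let $\mathcal R(\mathcal G):=\inf_{\hS}\max_{\Sigma\in\mathcal G}\E\|\hS-\Sigma\|$, where the data are $N$ independent samples from $\mathcal N(0,\Sigma)$.
\begin{enumerate}[label=(\alph*)]
\item Let $0<\delta\le1/2$ and $N\delta^2\le\log(2p)$. If $\mathcal G$ consists of $I$ and the matrices $I-\delta e_je_j^\top$, $1\le j\le p$, then $\mathcal R(\mathcal G)\ge\delta/8$.
\item Let $\ell,b\in\N$ and $\eta>0$ satisfy
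\begin{equation}\label{eq:cond}
2\ell b\le p,\qquad \ell\eta\le1/4,\qquad 2\ell\big(e^{4N\eta^2}-1\big)\le b.
\end{equation}
Let $\mathcal G$ consist of the matrices $I+\eta G$, where $G$ is the adjacency matrix of a simple graph with degrees at most $2\ell$ and all edges among the first $2\ell b$ vertices. Then $\mathcal R(\mathcal G)\ge\ell\eta/8$.
\end{enumerate}
\end{lemma}

In both families, the diagonal entries lie in $[1/2,1]$ and the eigenvalues lie in $[1/2,3/2]$. Absolute and relative errors are therefore comparable.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $S:=\lfloor r^{1/d}\rfloor$ and $p:=S^d$, so that $2^{-d}r\le p\le r$. Split $[0,d^{-1/2})^d$ into $p$ congruent cubes $I_i$, each of diameter $1/S$, and apply Proposition \ref{prop:lift}. For $\Sigma$ in either family of Lemma \ref{lem:matrix}, we have $r(\CC_\Sigma)\le p\le r$ and $k(x,x)\le d^{d/2}p\le K_1\Tr(\CC_\Sigma)$. Since $r(\CC_\Sigma)^{-1/d}\ge1/S$, the diagonal of $\Sigma$ does not contribute to the integral in Assumption \ref{as:band} (ii).

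Hence family (a) lifts into $\F(r,\{\nu_m\})$. The choice $\delta^2=\log(2p)/(8N)\le1/4$ shows that the minimax risk is $\gtrsim\sqrt{(1+\log r)/N}$.

Next let $s:=(m_*-1)\wedge S$. We claim that the risk is $\gtrsim\sqrt{(s+1)^d/N}$. For $s\le1$ this has just been shown. For $s\ge2$, number the cells so that the first $s^d$ fill a cube of diameter $s/S$, and use family (b) with
\[
b=1,\qquad\ell=\lfloor s^d/2\rfloor,\qquad\eta=\frac1{4\sqrt{N\ell}}.
\]
Because $s<m_*$, we have $\sqrt{\ell/N}<\nu_s\le1$. Together with $e^x-1\le2x$ on $[0,1]$, this gives \eqref{eq:cond}. The integral in Assumption \ref{as:band} (ii) vanishes for $m\ge s$. For $m<s$ it is at most $2\ell\eta\le\nu_s\le\|\CC_\Sigma\|\nu_m$, as $\|\Sigma\|\ge1$. So the family lifts into the class, and the risk is $\gtrsim\ell\eta=\frac14\sqrt{\ell/N}$. This proves the claim.

Finally, $(s+1)^d\ge m_*^d\wedge r$. Also $\eps_*\le\sqrt{m_*^d/N}$, since $\nu_m\le\nu_{m_*}\le\sqrt{m_*^d/N}$ for $m\ge m_*$. Averaging the two lower bounds completes the proof.
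\end{proof}

\section{Estimating sparse covariance operators}\label{sec:sparse}

Let $q\in[0,1]$, with the convention $0^0=0$, and let $\|k\|_\infty:=\sup_{x,y}|k(x,y)|$. The $L^q$-sparsity and the capacity of \cite[Definition 3.1]{ACSW} are
\[
\Gamma_1(q,\CC):=\frac{\|k\|_\infty^{1-q}}{\|\CC\|}\sup_{x\in D}\int_D|k(x,y)|^q\,dy,\qquad
\Gamma_2(\CC):=\frac{\E\sup_{x\in D}u(x)}{\sqrt{\|k\|_\infty}}.
\]
Let $\F_q(\Gamma_1,\Gamma_2)$ be the class on which these are at most $\Gamma_1$ and $\Gamma_2$, respectively. It is empty unless $\Gamma_1\ge1$, because $\|\CC\|\le\sup_x\int_D|k(x,y)|\,dy$.

\begin{theorem}\label{thm:sparse}
Let $\beta>1$, $M\ge1$ and $\Gamma_2\ge2$. Suppose that $N^\beta\le\lfloor e^{\Gamma_2^2/2}\rfloor-1$ and $1\le\Gamma_1\le M(\sqrt N/\Gamma_2)^{1-q}$. Then, with a constant depending only on $q,\beta,M$,
\[
\inf_{\hC}\sup_{\CC\in\F_q(\Gamma_1,\Gamma_2)}\frac{\E\|\hC-\CC\|}{\|\CC\|}\gtrsim\Gamma_1\Big(\frac{\Gamma_2}{\sqrt N}\Big)^{1-q}.
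\]
\end{theorem}

This contains \cite[Theorem 3.6]{ACSW}, where the upper limit on $\Gamma_1$ is smaller by a factor $\Gamma_2^2$.

\begin{proof}
Let $p:=\lfloor e^{\Gamma_2^2/2}\rfloor-1$. Since $\Gamma_2\ge2$, we have $\log p\ge\Gamma_2^2/4$. Put
\[
t:=\frac{\Gamma_2}{\sqrt N},\quad R:=\Gamma_1t^{1-q}\le M,\quad c:=\frac{\sqrt{1-1/\beta}}{4M},\quad\eta:=ct,\quad\ell:=\lfloor cR/t\rfloor.
\]
Then $cR\le1/4$, $\ell\eta\le1/4$, $\ell\le\sqrt N/8$ and $\ell\eta^q\le\Gamma_1/4$.

If $\ell=0$, use Lemma \ref{lem:matrix} (a) with $\delta=cR/2$. This is allowed because $N\delta^2\le Nt^2/4\le\log p$. If $\ell\ge1$, use part (b) with $b=\lfloor p/(2\ell)\rfloor\ge p/(4\ell)$. Condition \eqref{eq:cond} holds because
\[
8\ell^2e^{4N\eta^2}\le Ne^{4c^2\Gamma_2^2}\le p^{1/\beta+16c^2}\le p.
\]
In both cases we obtain a family $\mathcal G$ with $\mathcal R(\mathcal G)\ge c^2R/16$.

Following \cite{ACSW}, we add one coordinate to fix the normalization. Let $a:=2^{-1/q}$ if $q>0$, and $a:=1/2$ if $q=0$. For $\Sigma\in\mathcal G$, lift the block diagonal matrix $1\oplus a\Sigma$ to an operator $\CC$, using a partition of $D$ into $p+1$ slabs of equal volume. The norm and the largest entry of this matrix both equal $1$. Thus $\Gamma_2(\CC)$ is the expected maximum of $p+1$ centered Gaussian variables of variance at most $1$, which is at most $\sqrt{2\log(p+1)}\le\Gamma_2$. Moreover,
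\[
\Gamma_1(q,\CC)\le\max\{1,\,a^q(1+2\ell\eta^q)\}\le\Gamma_1.
\]
The last step uses $a^q=1/2$ if $q>0$, and $1+2\ell\le\max\{1,3\ell\}$ if $q=0$. Hence $\CC\in\F_q(\Gamma_1,\Gamma_2)$.

Samples $X_n\sim\mathcal N(0,\Sigma)$ can be turned into samples $(Z_n,\sqrt aX_n)\sim\mathcal N(0,1\oplus a\Sigma)$. Applying Proposition \ref{prop:lift} and keeping the lower right block shows that the minimax risk is at least $a\mathcal R(\mathcal G)\ge ac^2R/16$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
The tapering bound of \cite{ACSW} follows from one convolution identity and one exchange of expectations, and both of its lower bounds follow from Lemma \ref{lem:matrix}. We have not revisited the thresholding upper bound, which \cite{ACSW} takes from earlier work. The constants in \eqref{eq:explicit} grow exponentially with $d$, and we do not know their optimal dependence on it.

\begin{thebibliography}{99}
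\bibitem{ACSW} O. Al-Ghattas, J. Chen, D. Sanz-Alonso and N. Waniorek, \emph{Optimal estimation of structured covariance operators}, arXiv:2408.02109, 2024.
\bibitem{Ba} S. Bahmani, \emph{Variational tail bounds for norms of random vectors and matrices}, arXiv:2503.17300, 2025.
\bibitem{BL} P. J. Bickel and E. Levina, \emph{Regularized estimation of large covariance matrices}, Ann. Statist. 36 (2008), 199--227.
\bibitem{CW} T. T. Cai and Y. Wu, \emph{Statistical and computational limits for sparse matrix detection}, arXiv:1801.00518, 2018.
\bibitem{CZZ} T. T. Cai, C.-H. Zhang and H. H. Zhou, \emph{Optimal rates of convergence for covariance matrix estimation}, Ann. Statist. 38 (2010), 2118--2144.
\bibitem{CZ} T. T. Cai and H. H. Zhou, \emph{Optimal rates of convergence for sparse covariance matrix estimation}, Ann. Statist. 40 (2012), 2389--2420.
\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing Operators}, Cambridge University Press, 1995.
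\bibitem{HIT} H.-H. Huang, C.-K. Ing and R. S. Tsay, \emph{Adaptive banding and tapering estimation for high-dimensional covariance matrices under operator norm}, arXiv:2612.19313, 2026.
\bibitem{KL} V. Koltchinskii and K. Lounici, \emph{Concentration inequalities and moment bounds for sample covariance operators}, Bernoulli 23 (2017), 110--133.
\bibitem{Pi} G. Pisier, \emph{Similarity Problems and Completely Bounded Maps}, 2nd ed., Lecture Notes in Math. 1618, Springer, 2001.
\bibitem{SCQ} H.-X. Sun, S. X. Chen and Y. Qiu, \emph{Localization estimator for high dimensional tensor covariance matrices}, arXiv:2601.06989, 2026.
\bibitem{vH} R. van Handel, \emph{Structured random matrices}, in Convexity and Concentration, Springer, 2017, 107--156.
\bibitem{Zh} N. Zhivotovskiy, \emph{Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle}, Electron. J. Probab. 29 (2024), article 13.
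\end{thebibliography}

\appendix
\section{Proofs of results in Section \ref{sec:banded}}

\subsection{Banded covariance operators: Upper bound}\label{app:upper}

For $B\subseteq D$, let $P_B$ denote multiplication by $\one_B$ on $L^2(D)$.

\begin{lemma}\label{lem:local}
Let $\mathcal B$ be the family of sets $D\cap\kappa(z+[0,4]^d)$ with $z\in\{0,\dots,\lfloor1/\kappa\rfloor\}^d$. Every operator $A$ with kernel in $L^2(D\times D)$ satisfies
\[
\|f_\kappa\circ A\|\le3^{d/2}\max_{B\in\mathcal B}\|P_BAP_B\|.
\]
\end{lemma}

\begin{proof}
For $\theta\in\R^d$, let $I_\theta\subseteq J_\theta$ be the intersections of $D$ with the closed cubes of sides $\kappa$ and $3\kappa$ centered at $\theta$. Intervals of lengths $\kappa$ and $3\kappa$ centered at $x_i$ and $y_i$ overlap in length $\min\{(2\kappa-|x_i-y_i|)_+,\kappa\}$. Hence, for $x,y\in D$,
\[
f_\kappa(x,y)=\kappa^{-d}\int_{\R^d}\one_{I_\theta}(x)\one_{J_\theta}(y)\,d\theta.
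\]
Each nonempty $J_\theta$ lies in some $B\in\mathcal B$: round its lower corner down to the grid $\kappa\mathbb Z^d$. Let $Y$ be the maximum in the statement. For unit vectors $\phi,\psi\in L^2(D)$, Fubini's theorem and Cauchy--Schwarz give
\begin{align*}
\langle\phi,(f_\kappa\circ A)\psi\rangle
&=\kappa^{-d}\int\langle P_{I_\theta}\phi,AP_{J_\theta}\psi\rangle\,d\theta
\le\kappa^{-d}Y\Big(\int\|P_{I_\theta}\phi\|^2d\theta\int\|P_{J_\theta}\psi\|^2d\theta\Big)^{1/2}\\
&=\kappa^{-d}Y\big(\kappa^d(3\kappa)^d\big)^{1/2}=3^{d/2}Y.\qedhere
\end{align*}
\end{proof}

The next lemma uses the elementary bound
\begin{equation}\label{eq:mgf}
\E e^{t(Z^2-1)}=\frac{e^{-t}}{\sqrt{1-2t}}\le e^{2t^2},\qquad|t|\le\frac14.
\end{equation}

\begin{lemma}\label{lem:cosh}
Let $X_1,\dots,X_N$ be independent centered Gaussian vectors in a separable Hilbert space, with common covariance $\Sigma$ satisfying $\|\Sigma\|\le1$. Put $\Delta:=N^{-1}\sum_nX_n\otimes X_n-\Sigma$. Then
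\[
\E\cosh\big(t\|\Delta\|/4\big)\le\exp\big(\Tr(\Sigma)+2t^2/N\big),\qquad0\le t\le N/4.
\]
\end{lemma}

\begin{proof}
Projecting onto the first vectors of an orthonormal basis increases neither $\|\Sigma\|$ nor $\Tr(\Sigma)$. By monotone convergence, we may therefore assume that the dimension is finite. Let $g,h$ be standard Gaussian vectors, independent of each other and of the data. Write $Q(g):=\langle g,\Sigma g\rangle$ and $W:=N^{-1}\sum_n(Z_n^2-1)$, and fix $j\in\N$.

First fix the data, and choose a unit vector $v$ with $\|\Delta v\|=\|\Delta\|$. Since $\|\Delta h\|\ge|\langle\Delta v,h\rangle|$ and $\E Z^{2j}=1\cdot3\cdots(2j-1)\ge j!$,
\begin{equation}\label{eq:first}
\E_{g,h}\langle g,\Delta h\rangle^{2j}=\E Z^{2j}\;\E_h\|\Delta h\|^{2j}\ge(j!)^2\|\Delta\|^{2j}.
\end{equation}

Now fix $g,h$ instead. Write $\langle g,X_n\rangle=Q(g)^{1/2}a_n$ and $\langle h,X_n\rangle=Q(h)^{1/2}b_n$, where $(a_n,b_n)$ are i.i.d.\ centered Gaussian pairs with unit variances and some correlation $\rho$. The identity $ab=(\frac{a+b}2)^2-(\frac{a-b}2)^2$ gives
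\[
\langle g,\Delta h\rangle=\sqrt{Q(g)Q(h)}\,\Big(\frac{1+\rho}2W_+-\frac{1-\rho}2W_-\Big),
\]
where $W_+$ and $W_-$ each have the law of $W$. By convexity of $x\mapsto x^{2j}$,
\begin{equation}\label{eq:second}
\E_X\langle g,\Delta h\rangle^{2j}\le Q(g)^jQ(h)^j\,\E W^{2j}.
\end{equation}

Let $\lambda_i\in[0,1]$ be the eigenvalues of $\Sigma$. By $x^j/j!\le e^x$ for $x\ge0$ and \eqref{eq:mgf},
\[
\frac{\E Q(g)^j}{4^jj!}\le\E e^{Q(g)/4}\le\prod_ie^{\lambda_i/4+\lambda_i^2/8}\le e^{\Tr(\Sigma)/2}.
\]
Taking full expectations in \eqref{eq:first} and \eqref{eq:second} therefore yields
\[
\E\big(\|\Delta\|/4\big)^{2j}\le\Big(\frac{\E Q(g)^j}{4^jj!}\Big)^2\E W^{2j}\le e^{\Tr(\Sigma)}\,\E W^{2j}.
\]
This also holds for $j=0$. Multiply by $t^{2j}/(2j)!$ and sum over $j\ge0$. The lemma follows, since $\E\cosh(tW)\le e^{2t^2/N}$ by \eqref{eq:mgf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
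By scaling, assume $\|\CC\|=1$, and write $r:=r(\CC)=\Tr(\CC)$. Lemma \ref{lem:local} gives
\[
\|\hC_\kappa-\CC\|\le\|\CC-f_\kappa\circ\CC\|+3^{d/2}Y,\qquad Y:=\max_{B\in\mathcal B}\|P_B(\hC-\CC)P_B\|.
\]

\textbf{Bias:} The kernel $(1-f_\kappa)k$ is symmetric, is dominated by $|k|$, and vanishes when $\|x-y\|\le\kappa$. Bound its quadratic form using $2|\psi(x)\psi(y)|\le\psi(x)^2+\psi(y)^2$. Assumption \ref{as:band} (ii) then gives $\|\CC-f_\kappa\circ\CC\|\le K_2\nu_m$.

\textbf{Variance:} For $B\in\mathcal B$, the vectors $P_Bu_n$ have sample covariance $P_B\hC P_B$ and covariance $P_B\CC P_B$. The latter has norm at most $1$ and, by Assumption \ref{as:band} (i), trace
\[
\int_Bk(x,x)\,dx\le K_1r(4\kappa)^d=K_1(4m)^d.
\]
Also $|\mathcal B|\le(1+1/\kappa)^d\le2^dr$. For $0<t\le N/4$, Jensen's inequality and Lemma \ref{lem:cosh} give
\[
e^{t\E Y/4}\le2\sum_{B\in\mathcal B}\E\cosh\big(t\|P_B(\hC-\CC)P_B\|/4\big)\le e^{H+2t^2/N}.
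\]
Thus $\E Y\le4H/t+8t/N$, and the choice $t=\frac14\min\{\sqrt{NH},N\}$ proves \eqref{eq:explicit}.

\textbf{Choice of radius:} We have
\[
\nu_{m_*}\le\sqrt{m_*^d/N}\le2^{d/2}\eps_*\le2^{d/2}.
\]
The outer inequalities follow from the definitions and $\nu_m\le1$. For the middle one, if $m_*\ge2$, then minimality of $m_*$ gives $\eps_*\ge\sqrt{(m_*-1)^d/N}$. If $m_*=1$, then $N=1$ and $\eps_*=1$. Consequently $\nu_{m_*}$, $\sqrt{m_*^d/N}$ and $m_*^d/N$ are all $\lesssim\eps_*$. Since $H\lesssim m_*^d+\log r$ when $m=m_*$, \eqref{eq:explicit} implies \eqref{eq:main}.
\end{proof}

\subsection{Banded and sparse covariance operators: Lower bound}\label{app:lower}

We use two standard facts. The first is Le Cam's two-point bound. Let $P_0,P_1$ be probability measures whose likelihood ratio $L=dP_1/dP_0$ satisfies $\E_0L^2\le3$. If $F_0,F_1\ge0$ are statistics with $F_0+F_1\ge\gamma\ge0$, then
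\begin{equation}\label{eq:lecam}
\tfrac12(\E_0F_0+\E_1F_1)\ge\tfrac\gamma2\,\E_0\min\{1,L\}\ge\tfrac\gamma2\,\E_0(L-L^2/4)\ge\gamma/8.
\end{equation}
Independent auxiliary randomness does not change $L$, so randomized statistics are covered.

The second is a Gaussian integral (see, e.g., \cite[Lemma 6]{CW}). Let $\pi_i$ be the joint density of $N$ samples from $\mathcal N(0,\Sigma_i)$, where $0\prec\Sigma_i\prec2\Sigma_0$ for $i=0,1,2$. With $E_i:=\Sigma_0^{-1}\Sigma_i-I$,
\begin{equation}\label{eq:det}
\int\frac{\pi_1\pi_2}{\pi_0}=\det(I-E_1E_2)^{-N/2}.
\end{equation}
Indeed, a linear change of variables reduces this to $\Sigma_0=I$. The integral is then the determinant of $\Sigma_1(\Sigma_1^{-1}+\Sigma_2^{-1}-I)\Sigma_2=I-E_1E_2$, raised to the power $-N/2$. We also use $(1-x)^{-1}\le e^{2|x|}$ for $|x|\le1/2$.

\begin{proof}[Proof of Lemma \ref{lem:matrix}]
(a) Let $P_0$ be the law of the data under $I$. Let $P_1$ be the uniform mixture of their laws under $\Sigma_j:=I-\delta e_je_j^\top$. By \eqref{eq:det},
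\[
\E_0L^2=1-\frac1p+\frac{(1-\delta^2)^{-N/2}}p\le1+\frac{e^{N\delta^2}}p\le3.
\]
Apply \eqref{eq:lecam} with $F_0=\|\hS-I\|$, $F_1=\min_j\|\hS-\Sigma_j\|$ and $\gamma=\delta$.

(b) As in \cite{CZ}, we switch the rows of a random sparse matrix on and off, and test one row at a time as in Assouad's lemma. We place the nonzero entries of each row in separate groups of columns, which makes their positions conditionally independent.

\textbf{The prior:} Put $n:=\ell b$, and split $n$ columns into $\ell$ groups of size $b$. Let $\Lambda$ be uniform among the $n\times n$ zero-one matrices that have exactly one $1$ in each group of each row and column sums at most $2\ell$. Such matrices exist, since the ones can be spread evenly with $\ell$ per column. Independently, let $\xi$ be uniform on $\{0,1\}^n$. Set
\[
\Sigma:=\begin{pmatrix}I_n&\eta\operatorname{diag}(\xi)\Lambda\\ \eta\Lambda^\top\operatorname{diag}(\xi)&I_n\end{pmatrix}\oplus I_{p-2n}\in\mathcal G.
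\]
Let $T_i:=\sum_{j=1}^n\hS_{i,n+j}$. Test $\hS-\Sigma$ against a sign vector on the first $n$ coordinates and the all-ones vector on the next $n$. This gives
\[
\|\hS-\Sigma\|\ge\frac1n\sum_{i=1}^n|T_i-\ell\eta\xi_i|.
\]
It suffices to show that each summand has mean at least $\ell\eta/8$.

Fix $i$, and condition on the other rows of $\Lambda$ and the other entries of $\xi$. Let $P_0$ and $P_1$ be the conditional laws of the data given $\xi_i=0$ and $\xi_i=1$. By \eqref{eq:lecam} with $F_0=|T_i|$ and $F_1=|T_i-\ell\eta|$, we only need to check that $\E_0L^2\le3$.

The other rows place $n-1$ ones in each group, so fewer than $b/2$ columns of the group already have sum $2\ell$. The positions of the $\ell$ ones in row $i$ are therefore independent, and each is uniform on at least $b/2$ columns of its group.

\textbf{The second moment:} Move coordinate $i$ to the front. Then
\[
\Sigma=\begin{pmatrix}1&\xi_i\eta\lambda^\top\\ \xi_i\eta\lambda&\Sigma'\end{pmatrix},
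\]
where $\lambda$ is row $i$ of $\Lambda$ padded with zeros, and $\Sigma'$ is fixed by the conditioning. The absolute row sums of $\Sigma'-I$ are at most $2\ell\eta\le1/2$. By the Neumann series, those of the symmetric matrix $\Omega:=(\Sigma')^{-1}$ are at most $2$.

Let $\lambda'$ be an independent copy of $\lambda$. Formula \eqref{eq:det} applies, because $\Sigma_0=1\oplus\Sigma'\succeq I/2$ and the perturbations have norm $\eta\sqrt\ell\le1/4$. Here $E_1E_2$ is block diagonal, with blocks $\eta^2\lambda^\top\Omega\lambda'$ and $\eta^2\Omega\lambda(\lambda')^\top$. Each block has rank at most one and trace $\eta^2\lambda^\top\Omega\lambda'$, which is at most $2\ell\eta^2\le1/2$ in absolute value. Hence
\[
\E_0L^2=\E_{\lambda,\lambda'}\big(1-\eta^2\lambda^\top\Omega\lambda'\big)^{-N}\le\E_{\lambda,\lambda'}\exp\Big(\tau\sum_j\lambda_jw_j\Big),
\]
where $\tau:=4N\eta^2$ and $w_j:=\frac12|(\Omega\lambda')_j|$. The bound on $\Omega$ gives $0\le w_j\le1$ and $\sum_jw_j\le\ell$. Fix $\lambda'$, and use $e^{\tau w_j}\le1+(e^\tau-1)w_j$ together with independence across groups:
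\[
\E_\lambda\exp\Big(\tau\sum_j\lambda_jw_j\Big)
\le\prod_{\text{groups }V}\Big(1+\frac{2(e^\tau-1)}b\sum_{j\in V}w_j\Big)
\le\exp\Big(\frac{2\ell(e^\tau-1)}b\Big)\le e.
\]
The last step is \eqref{eq:cond}. Thus $\E_0L^2\le3$, as required.
\end{proof}

\end{document}
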